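\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\oo}{\otimes}
\newcommand{\oS}{\overline{S}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Cohen--Macaulay reciprocal varieties of symmetric matrices}
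\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the reciprocal variety of a general $d$-dimensional space of symmetric $n\times n$ matrices, that is, the generic linear concentration model. We prove that it is arithmetically Cohen--Macaulay if and only if $d\leq 5$, or the space has codimension at most $3$, or $(n,d)$ is one of $(5,8)$, $(5,9)$, $(6,9)$, $(6,14)$. In these cases the affine cone has rational singularities. This settles the Cohen--Macaulay problem for generic models, part of a question of Sturmfels and Uhler, and disproves their assertion that the property always holds. We also obtain failures of normality and bounds on the degrees of the defining equations. The proof rests on an equivariant calculation of local cohomology for the powers of the ideal of submaximal minors.
\end{abstract}

\maketitle

\section{Introduction}

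Gaussian models defined by linear conditions on the inverse of the covariance matrix go back to Anderson \cite{anderson}. Their Zariski closures are called reciprocal varieties, and they also occur in semidefinite programming and in the enumerative geometry of quadrics. The first guiding question of Sturmfels and Uhler \cite[Question 1]{SU} asks about the geometry of these varieties, their degrees, and the generators of their ideals.

For spaces of diagonal matrices the answer is known, and the coordinate ring is always Cohen--Macaulay \cite{PS}. For general spaces of symmetric matrices, the degree is well understood through the work of Manivel, Micha{\l}ek, Monin, Seynnaeve and Vodi\v{c}ka \cite{MMMSV}, and the equations of the graph of inversion are given in \cite{kotzev,cid}. Much less is known about the coordinate ring. The proof of \cite[Theorem 2.3]{SU} asserts that it is Cohen--Macaulay for every general space, by an appeal to residual intersection theory. We show that this is false for most sizes and dimensions, and we determine exactly when it is true. The conclusion of \cite[Theorem 2.3]{SU} is not affected, since the degree of a finite linear projection does not depend on the Cohen--Macaulay property.

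\medskip

We work over $\C$. Put $N_k=\binom{k+1}{2}$, fix $n\geq 2$, and let $V=V_n$ be the space of symmetric $n\times n$ matrices, of dimension $N=N_n$. Let $L\subset V$ be a general subspace of dimension $d\geq 1$ and codimension $c=N-d$. We set
\[
X=\overline{\{K^{-1}\mid K\in L,\ \det K\neq 0\}}\subset V,\qquad R=\C[X]=\C[V]/P_L .
\]
Thus $X$ is the $d$-dimensional affine cone over the reciprocal variety $L^{-1}\subset\PP(V)$. The ring $R$ is Cohen--Macaulay for classical reasons in the following cases.
\begin{itemize}
\item For $d\leq 3$, the variety $L^{-1}$ is a Veronese variety.
\item For $c\leq 2$, it is a complete intersection \cite[Section 2.2]{SU}.
\item For $c=3$, it is linked to the variety of matrices of rank $\leq n-2$, so that \cite{PSz} applies.
\end{itemize}

\subsection*{Summary of results and organization}
Our main result (Theorem \ref{thm:main}) states that $R$ is Cohen--Macaulay if and only if
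\begin{equation}\label{eq:list}
d\leq 5,\qquad\text{or}\qquad c\leq 3,\qquad\text{or}\qquad (n,d)\in\{(5,8),\,(5,9),\,(6,9),\,(6,14)\}.
\end{equation}
The smallest failure is $(n,d)=(4,6)$, a fivefold in $\PP^9$.

\smallskip

Section \ref{sec:prelim} collects background. In Section \ref{sec:steps} we show that $X$ is Cohen--Macaulay only where it has rational singularities. We express this condition through local cohomology of the powers of the ideal $J$ of submaximal minors (Proposition \ref{prop:criterion}), and we show that a failure persists when $n$ grows with $c$ fixed (Proposition \ref{prop:induct}).

\smallskip

In Section \ref{sec:powers} we filter the quotients by the powers of $J$ and compute the local cohomology of the factors. The method is that of Raicu and Weyman \cite{RW}, see also \cite{raicu}. The first obstruction that we meet reflects Conca's observation that $J^2$ does not have a linear resolution when $n=4$ \cite{conca}.

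\smallskip

Section \ref{sec:span} gives cases in which the minors of a fixed size span all forms of their degree on $L$. Section \ref{sec:main} proves the classification, and shows that the projective variety $L^{-1}$ itself often fails to be locally Cohen--Macaulay (Corollary \ref{cor:local}).

\smallskip

Section \ref{sec:normal} contains consequences for normality and for the equations of $X$. These are partial: we do not classify the pairs $(n,d)$ for which $R$ is normal, and we do not determine minimal generators of $P_L$.

\section{Preliminaries}\label{sec:prelim}

\subsection{General subspaces and local cohomology}\label{sec:general}
We write $S=\C[V]=\Sym(\Sym^2W)$, where $\dim W=n$, and $\GL=\GL(W)$. Let $\m\subset S$ be the homogeneous maximal ideal, let $I_r$ be the ideal of $r\times r$ minors, and put $J=I_{n-1}$. Let $\oS=\C[L]=S/(\ell_1,\dots,\ell_c)$. Since $K^{-1}$ is proportional to $\adj K$, we have
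\begin{equation}\label{eq:R}
R=\bigoplus_{b\geq 0}(J^b\oS)_{b(n-1)} .
\end{equation}

As $L$ is general, $\PP(L)$ is transversal to the finitely many $\GL$-orbits in $\PP(V)$. Equivalently, the action map $\GL\times\PP(L)\to\PP(V)$ is smooth. The matrices of corank $\geq k$ have codimension $N_k$, so $\PP(L)$ avoids them when $d\leq N_k$.

For a finitely generated graded $\GL$-equivariant $S$-module $M$, we put
\[
h^j(M)=H^j_\m(M\oo^{\mathbb L}_S\oS).
\]
The modules $\Tor_i^S(M,\oS)$ with $i>0$ have finite length, because the action map is flat. Hence
\begin{equation}\label{eq:underived}
h^j(M)=H^j_\m(M\oo_S\oS)\ \text{ for } j\geq 0,\qquad h^{-1}(M)=\Tor_1^S(M,\oS).
\end{equation}
The Koszul complex on $\ell_1,\dots,\ell_c$ gives, in each internal degree $D$, a spectral sequence
\begin{equation}\label{eq:ss}
E_1^{-s,q}=\textstyle\bigwedge^s\C^c\oo H^q_\m(M)_{D-s}\ \Longrightarrow\ h^{q-s}(M)_D .
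\end{equation}
In particular,
\begin{equation}\label{eq:depth}
h^j(M)=0\quad\text{for } j<d-\pd_S M .
\end{equation}

\subsection{Invariant ideals of symmetric matrices}
We have $S=\bigoplus_\lambda S_\lambda$, where $\lambda=(\lambda_1\geq\dots\geq\lambda_n\geq 0)$ and $S_\lambda\cong\bS_{2\lambda}W$ lies in degree $|\lambda|$. The $r\times r$ minors span $S_{(1^r)}$. We write $\gamma_k(\lambda)$ for the sum of the last $k$ entries of $\lambda$. The following is due to Abeasis \cite{abeasis}, see also the account in \cite{HV}.

\begin{theorem}\label{thm:abeasis}
The ideal generated by $S_\lambda$ is $\bigoplus_{\nu\supseteq\lambda}S_\nu$. For $b\geq 1$, the ideal $J^b$ is the intersection of the symbolic powers $I_{n-k+1}^{(b(k-1))}$ for $2\leq k\leq n$. It is the sum of the $S_\lambda$ with $\gamma_k(\lambda)\geq b(k-1)$ for all $2\leq k\leq n$.
\end{theorem}

In particular, all powers of $J$ are integrally closed.

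\subsection{Modules from Grassmannians, and Bott's Theorem}\label{sec:bott}
Let $n=t+k$ with $t\geq 0$ and $k\geq1$. Let $\GG$ be the Grassmannian of $t$-dimensional quotients of $W$, with tautological sequence $0\to\mc R\to W\oo\mc O_\GG\to\mc Q\to 0$.

Bott's Theorem \cite[Corollary 4.1.9]{weyman} computes the cohomology of $\bS_\alpha\mc Q\oo\bS_{\alpha'}\mc R$ from the sequence $(\alpha,\alpha')+\rho$, where $\rho=(n-1,\dots,1,0)$. If the sequence has a repeated entry, there is no cohomology. Otherwise the cohomology is irreducible and lies in degree equal to the number of inversions. Its highest weight is found by sorting the sequence and subtracting $\rho$.

Given $\mu=(\mu_1\geq\dots\geq\mu_k\geq 0)$, we define $M_\mu$ as the quotient of the ideal generated by $S_{(\mu_1^t,\mu)}$ by the sum of its components $S_\lambda$ whose last $k$ entries differ from $\mu$. The length $k$ is part of the datum $\mu$, and $t$ always denotes $n-k$. These are the modules $J^{symm}_{\underline x,p}$ of \cite{RW}, where the following description is proved.

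\begin{lemma}\label{lem:RW}
The sheaf $(\det\mc Q)^{2\mu_1}\oo\bS_{2\mu}\mc R\oo\Sym(\Sym^2\mc Q)$ on $\GG$ has no higher cohomology, and its $S$-module of global sections is $M_\mu$.
\end{lemma}

Note that $M_\mu$ is generated in degree $t\mu_1+|\mu|$ and is annihilated by $I_{t+1}$.

\section{First steps towards the classification}\label{sec:steps}

\subsection{The graph of inversion}
Let $Z=Z_n\subset\PP(V)\times V$ be the closure of the set of pairs $([\Sigma^{-1}],\Sigma)$. If $\mc J$ is the ideal sheaf of $J$ on $\PP(V)$, then
\[
Z=\Spec_{\PP(V)}\bigoplus_{b\geq 0}\mc J^b(b(n-1)).
\]
Let $Z_L$ be the scheme-theoretic preimage of $\PP(L)$ in $Z$, and let $f$ be its projection to $V$.

\begin{lemma}\label{lem:graph}
The scheme $Z_L$ is a variety with rational singularities, and $f:Z_L\to X$ is projective and birational. Its scheme-theoretic fibers over closed points are linear subspaces of $\PP(L)$.
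\end{lemma}

\begin{proof}
Let $\Omega$ be the variety of complete quadrics \cite{DP}. It is smooth, projective and spherical, and it has morphisms $p,p':\Omega\to\PP(V)$ extending the identity and inversion. Since $J^b$ is integrally closed, we have $p_*p'^*\mc O(b)=\mc J^b(b(n-1))$. A globally generated line bundle on a complete spherical variety has no higher cohomology \cite{brion}. Applying this to $p^*\mc O(a)\oo p'^*\mc O(b)$ for $a\gg0$ gives $R^ip_*p'^*\mc O(b)=0$ for $i>0$. Hence $Z$, which is resolved by the total space of $p'^*\mc O(-1)$, has rational singularities.

The action map $\GL\times Z_L\to Z$ is smooth by base change. Therefore $Z_L$ has rational singularities, and the pairs with $\Sigma$ invertible are dense in it. This proves the first assertion.

The equations saying that $K\Sigma$ is a scalar matrix hold on $Z$, and they are linear in $K$. For the second assertion it thus suffices to show that every solution $([K],\Sigma)$ lies in $Z$. This is clear if $\Sigma$ is invertible. Otherwise $K\Sigma=0$, and we may assume that $\Sigma=\diag(\mathrm{Id},0)$ and $K=\diag(0,K')$. By density we may also assume that $K'$ is invertible. Our point is then the limit of $([\diag(\epsilon\,\mathrm{Id},K')],\diag(\mathrm{Id},\epsilon K'^{-1}))$ as $\epsilon\to0$.
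\end{proof}

\subsection{A criterion in terms of local cohomology}
Consider the graded $R$-modules
\[
\Delta^0=H^0(Z_L,\mc O_{Z_L})/R,\qquad \Delta^j=H^j(Z_L,\mc O_{Z_L})\quad (j\geq 1).
\]
The ring $H^0(Z_L,\mc O_{Z_L})$ is the normalization of $R$. By Section \ref{sec:general}, the restriction of $\mc J^b$ to $\PP(L)$ is the ideal sheaf of $J^b\oS$. Since $H^\bullet_\m(\oS)$ vanishes in non-negative degrees, (\ref{eq:R}) and (\ref{eq:underived}) give
\begin{equation}\label{eq:Delta}
\Delta^j_b=h^j(S/J^b)_{b(n-1)}\qquad\text{for all } j,b\geq 0 .
\end{equation}

\begin{prop}\label{prop:criterion}
For $\Sigma\in X$ the following are equivalent:
\begin{enumerate}
\item $X$ is Cohen--Macaulay at $\Sigma$;
\item $X$ has rational singularities at $\Sigma$;
\item $\Sigma$ lies in the support of none of the modules $\Delta^j$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:graph}, (2) and (3) are equivalent, and they imply (1). For the converse we combine a standard depth argument (cf. \cite{kovacs}) with the description of the fibers. Let $\mc C$ be the cone of $\mc O_X\to\mathbb Rf_*\mc O_{Z_L}$, whose cohomology modules are the $\Delta^j$. Suppose that (1) holds and (3) fails. Let $x$ be the generic point of a component of $\Supp\mc C$ through $\Sigma$. Then $\mc O_{X,x}$ is Cohen--Macaulay of some dimension $r\geq1$.

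By Grauert--Riemenschneider vanishing and duality, $(\mathbb Rf_*\mc O_{Z_L})_x$ has no local cohomology at $x$ in degrees below $r$. The same holds for $\mc O_{X,x}$. As the modules $\Delta^j_x$ have finite length, it follows that $\Delta^j_x=0$ for $j<r-1$.

Since $f$ is birational, its fiber over a general closed point $y\in\overline{\{x\}}$ is a projective space $\PP^e$ with $e\leq r-1$. Near $y$ we have $R^jf_*\mc O=0$ for $j>e$. If $e\geq 1$, then $R^ef_*\mc O$ also vanishes near $y$, because the top direct image commutes with base change. If $e=0$, then $f$ is a closed immersion over a neighborhood of $y$, so $\Delta^0$ vanishes there. In either case $\Delta^j_x=0$ for $j\geq r-1$. Thus $\mc C_x=0$, a contradiction.
\end{proof}

\subsection{Increasing the size of the matrices}
The pairs $(n-1,d-n)$ and $(n,d)$ have the same codimension $c$.

\begin{prop}\label{prop:induct}
Let $n\geq3$ and $d>n$, and suppose that $R$ is not Cohen--Macaulay for the pair $(n-1,d-n)$. Then for the pair $(n,d)$, every matrix of rank one is a point of $X$ at which $X$ is not Cohen--Macaulay.
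\end{prop}

\begin{proof}
For a bounded complex $\mc C$ with coherent cohomology, let $\Supp^{+}\mc C$ be the union of the supports of the $\mc H^j(\mc C)$ with $j\geq0$. By Nakayama's Lemma, a point lies in this closed set if and only if the derived fiber of $\mc C$ at the point has cohomology in some non-negative degree. Hence $\Supp^+$ commutes with derived pullback.

Put $T_n=V_n\times(V_n^*)^c$. Let $\mc K$ be the Koszul complex of the $c$ tautological sections of $\mc O_{\PP(V_n)}(1)$ on $Z_n\times(V_n^*)^c$, and let $\mc C_n$ be the cone of the map from $\mc O_{T_n}$ to the derived direct image of $\mc K$. Suppose that $(\varphi,\ell):U\to T_n$ is a morphism with $\varphi:U\to V_n$ flat. By Tor-independent base change, the pullback of $\mc C_n$ is the analogous cone, formed from the sections $\ell$ on $Z_n\times_{V_n}U$.

Take first $U=V_n$, and let $\ell$ be the equations of a general $L$. The Koszul complex then resolves $\mc O_{Z_L}$, so the pullback has cohomology $\Delta^j$ in each degree $j\geq 0$. The modules $\Delta^j$ are graded. The hypothesis and Proposition \ref{prop:criterion} therefore show that $(0,\ell')\in\Supp^+\mc C_{n-1}$ for general $\ell'$, and hence for all $\ell'$.

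Now let $U\subset V_n$ be the open set where $\sigma=\Sigma_{nn}$ is nonzero. On $U$ we can write $\Sigma=g\diag(\Sigma',\sigma)g^T$, with $g$ unipotent and $\Sigma'$ the Schur complement of $\sigma$. The map $\varphi(\Sigma)=\Sigma'$ is the projection from a product. The formula
\[
K'\longmapsto (g^T)^{-1}\diag\Big(K',\ \frac{\tr(K'\Sigma')}{(n-1)\sigma}\Big)g^{-1}
\]
defines a linear embedding $\PP(V_{n-1})\times U\to\PP(V_n)\times U$ that sends $\Sigma'^{-1}$ to $\Sigma^{-1}$. It therefore identifies $Z_{n-1}\times_{V_{n-1}}U$ with $Z_n\times_{V_n}U$. The equations of $L$ become linear forms $\ell'$ in $K'$ whose coefficients are regular on $U$. Consequently $U\cap\bigcup_j\Supp\Delta^j$ is the preimage of $\Supp^+\mc C_{n-1}$ under $(\varphi,\ell')$. This preimage contains $\varphi^{-1}(0)$, the set of rank one matrices in $U$. We conclude by taking closures and applying Proposition \ref{prop:criterion}.
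\end{proof}

\section{Local cohomology of the powers of $J$}\label{sec:powers}

\subsection{A filtration}

\begin{lemma}\label{lem:filt}
For $b\geq1$, the module $S/J^b$ has a finite equivariant filtration with factors of the form $M_\mu$, where $k\geq2$ and
\begin{equation}\label{eq:mu}
0\leq k\mu_1-|\mu|\leq b+1-k,\qquad g_\mu:=b(n-1)-t\mu_1-|\mu|\geq t+1 .
\end{equation}
If $b<n$, then the first submodule in the filtration is generated by $\det^{b-1}$, and it is isomorphic to $(S/I_{n-b})(-n(b-1))$.
\end{lemma}

\begin{proof}
Given $\lambda$ with $S_\lambda\not\subset J^b$, let $k\geq2$ be minimal such that $\gamma_k(\lambda)<b(k-1)$, and let $\mu$ consist of the last $k$ entries of $\lambda$. Every partition ending in $\mu$ gives the same pair $(k,\mu)$. We have
\[
|\mu|\leq b(k-1)-1,\qquad |\mu|-\mu_1\geq b(k-2),\qquad\text{and hence}\qquad \mu_1\leq b-1 .
\]
These inequalities imply (\ref{eq:mu}) and leave finitely many possibilities for $\mu$. If we enlarge $\lambda$ while staying outside $J^b$, then either $\mu$ is unchanged or $(k,|\mu|)$ increases lexicographically. By Theorem \ref{thm:abeasis}, listing the $\mu$ in decreasing order of $(k,|\mu|)$ gives a filtration by submodules with factors $M_\mu$.

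By (\ref{eq:mu}) we have $k\leq b+1$, and the inequalities above show that $k=b+1$ forces $\mu=((b-1)^{b+1})$. For $b<n$ this $\mu$ does occur, as it is attached to $\lambda=((b-1)^n)$. This gives the last assertion.
\end{proof}

We call these modules $M_\mu$ the \emph{factors} of $S/J^b$.

\subsection{Local cohomology of the factors}
Fix $\mu$. For a sequence of integers $\beta=(0\leq\beta_1\leq\dots\leq\beta_t)$ we put
\[
u_i=i+2\beta_i\quad(1\leq i\leq t),\qquad w_j=j-1+2(\mu_1-\mu_j)\quad(1\leq j\leq k).
\]
Both sequences are strictly increasing, $w_1=0$, and $w_2$ is odd. We call $\beta$ \emph{allowed} if no $u_i$ equals any $w_j$. In that case we set $m_i=\#\{j\mid w_j<u_i\}$.

\begin{prop}\label{prop:bott}
The $\GL$-representation $H^\bullet_\m(M_\mu)$ is a direct sum of irreducibles indexed by the allowed $\beta$. The summand indexed by $\beta$ lies in cohomological degree $N_t+\sum_i m_i$ and in internal degree $t\mu_1+|\mu|-N_t-|\beta|$.
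\end{prop}

\begin{proof}
The smooth variety $\Spec_\GG\Sym(\Sym^2\mc Q)$ has dimension $N_t+tk=N-N_k$ and is proper over $V$. Its canonical bundle is the pullback of $(\det\mc Q)^{t+1-k}\oo(\det\mc R)^t$. By Lemma \ref{lem:RW} and Grothendieck duality, there are isomorphisms of equivariant $S$-modules
\begin{equation}\label{eq:ext}
\Ext_S^{N_k+e}(M_\mu,\omega_S)\cong H^e\big(\GG,\ \mc F\oo\Sym(\Sym^2\mc Q)\big),
\end{equation}
where $\mc F=(\det\mc Q)^{t+1-k-2\mu_1}\oo(\det\mc R)^t\oo\bS_{2\mu}\mc R^*$.

The sheaf on the right is the sum of the bundles $\mc F\oo\bS_{(2\beta_t,\dots,2\beta_1)}\mc Q$. After we add $\rho$ to the weight of such a bundle and subtract $t-2\mu_1$ from each entry, we obtain $(u_t,\dots,u_1,w_k,\dots,w_1)$. By Bott's Theorem the bundle has cohomology exactly when $\beta$ is allowed, and then in degree
\[
e=\#\{(i,j)\mid u_i<w_j\}=tk-\textstyle\sum_i m_i .
\]
The internal degree is half the size of the weight, namely $N_t+|\beta|-t\mu_1-|\mu|$. Graded local duality completes the proof.
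\end{proof}

\begin{corollary}\label{cor:pd}
Every factor of $S/J^b$ has projective dimension at most $N_{b+1}$.
\end{corollary}

\begin{proof}
For an allowed $\beta$, at most $w_j-(j-1)=2(\mu_1-\mu_j)$ of the $u_i$ lie below $w_j$. By (\ref{eq:mu}), the module (\ref{eq:ext}) vanishes for $e>2(b+1-k)$. Finally, $N_k+2(b+1-k)\leq N_{b+1}$.
\end{proof}

\subsection{Non-vanishing}

\begin{prop}\label{prop:nonvanish}
Let $3\leq k<n$, and suppose that
\[
N_k\leq d\leq N_k+(n-k)(\lceil k/2\rceil-1)-1 .
\]
Then $\Delta^{d-N_k}_{k-1}\neq0$. In particular, $R$ is not Cohen--Macaulay.
\end{prop}

\begin{proof}
Put $b=k-1$ and $t=n-k$. By Lemma \ref{lem:filt}, $M=(S/I_{t+1})(-n(b-1))$ is a submodule of $S/J^b$. By Corollary \ref{cor:pd}, the quotient has projective dimension at most $N_k$. Thus (\ref{eq:depth}) shows that $h^{d-N_k}(M)$ injects into $h^{d-N_k}(S/J^b)$. Since $b(n-1)-n(b-1)=t+1$, it suffices by (\ref{eq:Delta}) to prove that
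\[
H^{d-N_k}_\m(\oS/I_{t+1}\oS)_{t+1}\neq0 .
\]

Apply Proposition \ref{prop:bott} to $S/I_{t+1}=M_{(0^k)}$. Here $\beta$ is allowed if and only if $\beta_1\geq\lfloor k/2\rfloor$, and then all $m_i$ equal $k$. We recover the known facts that $S/I_{t+1}$ is Cohen--Macaulay and has $a$-invariant $-N_t-t\lfloor k/2\rfloor$. As $d\geq N_k$, the forms $\ell_1,\dots,\ell_c$ are a regular sequence on it. Hence $\oS/I_{t+1}\oS$ is Cohen--Macaulay of dimension $d-N_k$, with $a$-invariant
\[
a=c-N_t-t\lfloor k/2\rfloor=t\lceil k/2\rceil+N_k-d\geq t+1 .
\]
The top local cohomology of a standard graded Cohen--Macaulay ring is nonzero in every degree from $0$ to $a$, which gives the claim.
\end{proof}

\subsection{Vanishing}
We call a factor $M_\mu$ of $S/J^b$ \emph{negligible} if $h^j(M_\mu)_{b(n-1)}=0$ for all $j\geq0$. If all factors of all the $S/J^b$ are negligible, then all $\Delta^j$ vanish by (\ref{eq:Delta}). We give two tests.

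\begin{lemma}\label{lem:artin}
If $d\leq N_k$ and $I_{t+1}\oS=\m^{t+1}\oS$, then the factor $M_\mu$ is negligible.
\end{lemma}

\begin{proof}
The module $M_\mu\oo\oS$ is annihilated by $\m^{t+1}$, so it has finite length. By (\ref{eq:mu}) it is generated in degree at most $b(n-1)-t-1$, so it vanishes in degree $b(n-1)$. Now apply (\ref{eq:underived}).
\end{proof}

\begin{lemma}\label{lem:terms}
Let $M_\mu$ be a factor of $S/J^b$, and consider (\ref{eq:ss}) for $M_\mu$ with $D=b(n-1)$. The terms $E_1^{-s,q}$ with $q\geq s$ come from the allowed $\beta$ that satisfy
\begin{equation}\label{eq:terms}
s=g_\mu+N_t+|\beta|\leq c,\qquad \textstyle\sum_i(m_i-\beta_i)\geq g_\mu .
\end{equation}
Any such $\beta$ has an index $i$ with $\beta_i\geq1$ and $m_i\geq\beta_i+2$. Moreover, $M_\mu$ is negligible in each of the following cases:
\begin{enumerate}
\item $k=2$ or $t=0$;
\item $c\leq3$;
\item $t\geq2$ and $c\leq7$.
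\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows from Proposition \ref{prop:bott}. Suppose that $\beta$ satisfies (\ref{eq:terms}). Since $g_\mu\geq t+1$, we have $m_i\geq\beta_i+2$ for some $i$. Counting the integers in $[0,u_i)$ gives $m_i\leq2\beta_i+1$. Hence $\beta_i\geq1$ and $k\geq m_i\geq3$, which proves (1).

It follows that $s\geq t+2+N_t$. Thus $s\geq4$ always, which proves (2), and $s\geq11$ if $t\geq3$. If $t=2$ and $s\leq7$, then $\beta=(0,1)$, $u=(1,4)$ and $m_2=3$. This forces $(w_1,w_2,w_3)=(0,2,3)$, whereas $w_2$ is odd. This proves (3).
\end{proof}

\section{Spans of minors}\label{sec:span}

To apply Lemma \ref{lem:artin} we need the following result.

\begin{theorem}\label{thm:span}
For general $L$, we have $I_r\oS=\m^r\oS$ in each of the following cases:
\begin{enumerate}
\item $r=n-k+1$ and $d\leq2k-1$, where $1\leq k\leq n$;
\item $r=2$, $n\leq6$ and $c\geq n+1$;
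\item $r=3$ and $(n,d)=(6,9)$.
\end{enumerate}
\end{theorem}

The equality is an open condition on $L$, and it passes to subspaces of $L$. In each case it is therefore enough to find one example of the largest permitted dimension.

\begin{proof}[Proof of Theorem \ref{thm:span}(1) and (2)]
For (1), take the Hankel matrices supported on the $2k-1$ central antidiagonals. By \cite[Lemme 2.3]{GP}, their $r\times r$ minors generate the same ideal as the maximal minors of the $r\times(2n-r)$ Hankel matrix with the same entries. The latter is a band matrix in which each row contains all $2k-1$ variables. Its maximal minors generate the $r$-th power of the maximal ideal \cite[Section 2.A]{BV}.

For (2), identify $S/I_2$ with the even part of $\C[x_1,\dots,x_n]$. We need $n+1$ quadrics whose ideal contains all quartics. We can take $x_1^2,\dots,x_n^2$ and $(x_1+\dots+x_n)^2$. Indeed, $\C[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2)$ has the strong Lefschetz property \cite{stanley}, and $\binom n2\geq\binom n4$ for $n\leq6$.
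\end{proof}

\subsection{The case $(n,d)=(6,9)$}
Put $\iota=\sqrt{-1}$. To $F,G,H\in V_3$ we attach the symmetric matrix
\[
K=\begin{bmatrix}F+\iota G&\iota H\\ \iota H&F-\iota G\end{bmatrix}.
\]
We also view $K$ as a $3\times3$ array of symmetric $2\times2$ blocks $K_{ij}$. We identify the block $K_{ij}$ with the vector $(F_{ij},G_{ij},H_{ij})$, so that its determinant is the standard quadratic form $\langle K_{ij},K_{ij}\rangle$.

Let $\mc M$ be the space of cubics in $(F,G,H)$ spanned by the $3\times3$ minors of $K$. It is stable under $\GL_3$, acting by congruence. It is also stable under $\SL_2$, which acts on $(F,G,H)$ through $\mathrm{SO}_3$, and under $-1$. Hence it is stable under permutations and sign changes of $F,G,H$. It follows that
\[
\mc M=\mc M_0\oplus\mc M_F\oplus\mc M_G\oplus\mc M_H ,
\]
where $\mc M_0$ consists of trilinear forms, $\mc M_F$ consists of cubics that are odd in $F$ and even in $G$ and in $H$, and $\mc M_G,\mc M_H$ are defined similarly.

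We let $F,G,H$ vary in three-dimensional subspaces $L_1,L_2,L_3$ of $V_3$, which gives a nine-dimensional space $L$.

\begin{lemma}\label{lem:tri}
For general $L_1,L_2,L_3$, the space $\mc M_0$ restricts onto the space of trilinear forms on $L_1\times L_2\times L_3$.
\end{lemma}

\begin{lemma}\label{lem:odd}
For general $L_1,L_2,L_3$, the space $\mc M_F$ restricts onto the space of cubics on $L$ that are odd in $F$ and even in $G$ and in $H$.
\end{lemma}

By the symmetry in $F,G,H$, these lemmas imply Theorem \ref{thm:span}(3). Each is an open condition on $(L_1,L_2,L_3)$, so we may use different special choices to prove them.

Both proofs use the following minors. For $i\neq j$ and $i'\neq j'$, take both rows of block row $i$ and one row of block row $j$, and choose columns in the same way using $i'$ and $j'$. Up to sign, the resulting four minors are the entries of
\begin{equation}\label{eq:schur}
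\det(A)\,D-C\adj(A)B,\qquad (A,B,C,D)=(K_{ii'},K_{ij'},K_{ji'},K_{jj'}).
\end{equation}
The skew-symmetric part of (\ref{eq:schur}) is given by a nonzero multiple of the determinant of the three vectors $A,B,C$. The symmetric part is the vector
\begin{equation}\label{eq:sym}
\langle A,A\rangle D-\langle A,C\rangle B-\langle A,B\rangle C+\langle B,C\rangle A .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:tri}]
By (\ref{eq:schur}), $\mc M_0$ contains the determinants of the triples $(K_{11},K_{12},K_{13})$ and $(K_{11},K_{12},K_{22})$. These are highest weight vectors for the two summands of $\bigwedge^3\Sym^2\C^3=\bS_{(4,1,1)}\C^3\oplus\bS_{(3,3)}\C^3$. Hence $\mc M_0$ contains all coordinates of $F\wedge G\wedge H$.

Write $F\times G=\adj(F+G)-\adj F-\adj G$. By Cramer's rule, the entries of $\adj(F+\iota G)H$ lie in $\mc M$. Taking trilinear parts and permuting, we see that $\mc M_0$ contains the entries of $(G\times H)F$ and of $(F\times H)G$.

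Choose linear maps $F(-),G(-):\C^3\to V_3$ with complementary images $L_1,L_2$, and let $L_3$ be the image of $H(-)=-F(-)-G(-)$. The coordinates of $F(x)\wedge G(y)\wedge H(z)$ span the forms $(x_iz_j-x_jz_i)y_l$ and $(y_iz_j-y_jz_i)x_l$. These span the kernel of the substitution $x=y=z$ on trilinear forms. It remains to show that after this substitution we obtain all ternary cubics.

Now $H=-F-G$, and $\adj(F)G+(F\times G)F$ is a scalar matrix. Modulo scalar matrices we therefore have
\[
(G\times H)F\equiv\adj(F)G-2\adj(G)F,\qquad (F\times H)G\equiv\adj(G)F-2\adj(F)G .
\]
So we obtain the entries of the traceless parts of $\adj(F)G$ and $\adj(G)F$.

Take $F(x)=\diag(x_1,x_2,x_3)$. The entries of $\adj(F)G$ lie in the seven-dimensional space of cubics that vanish at the three coordinate points. For general $G$, the entries of the traceless part span this space. Indeed, they do so when $G_{jk}=x_i$ for $\{i,j,k\}=\{1,2,3\}$, $G_{11}=x_1$ and $G_{22}=G_{33}=0$. Finally, for general $G$, an off-diagonal entry $\adj(G)_{ij}x_j$ of $\adj(G)F$ is nonzero at the $j$-th coordinate point and vanishes at the other two. This gives all ten cubics.
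\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:odd}]
In this proof $\{i,j,k\}=\{1,2,3\}$. Let $\zeta$ be a primitive cube root of unity. Consider the Heisenberg group generated by $\tau=\diag(1,\zeta,\zeta^2)$ and the cyclic permutation of coordinates. Its invariant three-dimensional subspaces in $V_3$ form a projective line of spaces $\Lambda_p$. For $p\in\C$, the space $\Lambda_p$ consists of the matrices with $(i,i)$ entry $px_i$ and $(j,k)$ entry $x_i$. We take $(L_1,L_2,L_3)=(\Lambda_p,\Lambda_q,\Lambda_r)$, with coordinates $x,y,z$.

The group acts on cubics through $(\mathbb Z/3)^2$, and every character of this quotient is trivial on one of its four subgroups of order three. The normalizer of the Heisenberg group permutes the spaces $\Lambda_p$, and it permutes the four subgroups transitively, as it induces $\SL_2(\mathbb F_3)$ on $(\mathbb Z/3)^2$ (see \cite{AD}). It is therefore enough to find one triple $(p,q,r)$ for which the restriction of $\mc M_F$ contains all $\tau$-invariant cubics of the given parity. The same will then hold for all four subgroups when $(p,q,r)$ is general.

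The invariant monomials in question are
\[
x_i^3,\quad x_iy_i^2,\quad x_iz_i^2,\quad \Pi=x_1x_2x_3,\quad \eta_i=x_iy_jy_k,\quad \theta_i=x_iz_jz_k .
\]
Take $p=0$, and let $q,r$ be distinct and nonzero. Then $K_{jk}=(x_i,y_i,z_i)$ and $K_{ii}=(0,qy_i,rz_i)$. We compute the first coordinate of (\ref{eq:sym}) for $(A,B,C,D)$ equal to
\[
(K_{jk},K_{jj},K_{kk},K_{jk}),\qquad (K_{jk},K_{ij},K_{ik},K_{ii}),\qquad (K_{ii},K_{ik},K_{ij},K_{jk}).
\]
Modulo the restriction of $\mc M_F$, this gives
\begin{align}
x_i^3+x_iy_i^2+x_iz_i^2+q^2\eta_i+r^2\theta_i&\equiv0,\label{r1}\\
\Pi+(\eta_j+\theta_j)+(\eta_k+\theta_k)-(\eta_i+\theta_i)&\equiv0,\label{r2}\\
q^2x_iy_i^2+r^2x_iz_i^2-q(\eta_j+\eta_k)-r(\theta_j+\theta_k)&\equiv0.\label{r3}
\end{align}
Next, take the principal minor on the second row of block $i$ and the first rows of blocks $j$ and $k$. Its component in $\mc M_F$, and the one obtained by exchanging $G$ and $H$, give
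\begin{equation}\label{r4}
qx_iy_i^2\equiv-\theta_i,\qquad rx_iz_i^2\equiv-\eta_i .
\end{equation}
The component of $\det(F+\iota G)$ in $\mc M_F$ gives $\Pi\equiv\sum_i(\eta_i-qx_iy_i^2)\equiv\sum_i(\eta_i+\theta_i)$.

Together with (\ref{r2}), the last relation yields $\eta_i+\theta_i\equiv\Pi$ for each $i$, so $\Pi\equiv3\Pi$. Hence $\Pi\equiv0$ and $\theta_i\equiv-\eta_i$. Now (\ref{r3}) and (\ref{r4}) give $(q-r)(\eta_i-\eta_j-\eta_k)\equiv0$ for each $i$, so all $\eta_i\equiv0$. By (\ref{r4}) and (\ref{r1}), the remaining monomials are congruent to zero as well.
\end{proof}

\section{The Cohen--Macaulay property}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $n\geq2$, and let $L$ be a general space of symmetric $n\times n$ matrices, of dimension $d\geq1$ and codimension $c$. The following are equivalent:
\begin{enumerate}
\item $L^{-1}$ is arithmetically Cohen--Macaulay;
\item the affine cone over $L^{-1}$ has rational singularities;
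\item $d\leq5$, or $c\leq3$, or $(n,d)\in\{(5,8),(5,9),(6,9),(6,14)\}$.
\end{enumerate}
\end{theorem}

By Proposition \ref{prop:criterion}, both (1) and (2) are equivalent to the vanishing of all $\Delta^j$. In the first three subsections we show that under (3), every factor $M_\mu$ of every $S/J^b$ is negligible. By Lemma \ref{lem:terms}(1), we may assume that $k\geq3$ and $t\geq1$.

\subsection{The cases $c\leq3$ and $d\leq5$}
If $c\leq3$, we apply Lemma \ref{lem:terms}(2). If $d\leq5$, then $d\leq2k-1\leq N_k$, and we apply Lemma \ref{lem:artin} and Theorem \ref{thm:span}(1).

\subsection{The cases $(5,8)$, $(5,9)$ and $(6,14)$}
Here $n+1\leq c\leq7$. The factors with $t\geq2$ are negligible by Lemma \ref{lem:terms}(3). If $t=1$, then $d\leq N_{n-1}=N_k$, and we apply Lemma \ref{lem:artin} and Theorem \ref{thm:span}(2).

\subsection{The case $(6,9)$}
Here $c=12$. The factors with $t=1,2$ are negligible by Lemma \ref{lem:artin} and Theorem \ref{thm:span}(2),(3). Let $t=k=3$, and suppose that an allowed $\beta$ satisfies (\ref{eq:terms}). Then $|\beta|\leq2$, and by Lemma \ref{lem:terms} there is an index with $\beta_i=1$ and $m_i=3$.

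If $\beta=(0,1,1)$, then $u=(1,4,5)$ and $w=(0,2,3)$, which is impossible as $w_2$ is odd. Hence $\beta=(0,0,1)$, $u=(1,2,5)$ and $w=(0,3,4)$. This gives $(m_1,m_2,m_3)=(1,1,3)$ and $g_\mu=4$. The only nonzero term of (\ref{eq:ss}) with $q\geq s$ is therefore
\[
E_1^{-11,11}=\textstyle\bigwedge^{11}\C^{12}\oo H^{11}_\m(M_\mu)_{D-11},\qquad D=5b .
\]
We claim that the differential $E_1^{-12,11}\to E_1^{-11,11}$ is surjective, so that $M_\mu$ is negligible.

Put $\mc G=\mc F\oo\Sym^2\mc Q$, with $\mc F$ as in (\ref{eq:ext}). The dual of our differential is the restriction to $\langle\ell_1,\dots,\ell_{12}\rangle\oo H^4(\GG,\mc G)$ of the multiplication map
\begin{equation}\label{eq:mult}
\Sym^2W\oo H^4(\GG,\mc G)\longrightarrow H^4\big(\GG,\mc F\oo\Sym^2(\Sym^2\mc Q)\big).
\end{equation}
It suffices to show that (\ref{eq:mult}) is injective. The entries of $u$ and $w$ are $0,\dots,5$, so $H^4(\GG,\mc G)$ is one-dimensional. Thus the source of (\ref{eq:mult}) is isomorphic to $\Sym^2W$ as a representation of $\SL(W)$.

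The map is induced by a surjection of bundles whose kernel is filtered by
\[
\Sym^2\mc R\oo\mc G,\qquad \mc R\oo\mc Q\oo\mc G,\qquad \mc F\oo\textstyle\bigwedge^2(\Sym^2\mc Q)=\mc F\oo\bS_{(3,1)}\mc Q .
\]
We record their irreducible summands by pairs $(u;w)$, normalized as in the proof of Proposition \ref{prop:bott}. Pieri's rule gives the following.
\begin{itemize}
\item For the first bundle, $u=(1,2,5)$ and $w$ is $(0,3,6)$, $(1,3,5)$ or $(2,3,4)$.
\item For the second, $u$ is $(1,2,6)$ or $(1,3,5)$, and $w$ is $(0,3,5)$ or $(1,3,4)$.
\item For the third, $u=(1,3,6)$ and $w=(0,3,4)$.
\end{itemize}
Whenever the six entries are distinct, they are $0,1,2,3,5,6$. By Bott's Theorem, the only irreducible $\SL(W)$-representation that can occur in the cohomology of the kernel is $\bigwedge^2W$. Hence (\ref{eq:mult}) is injective.

\subsection{The remaining cases}
Suppose that (3) fails. Then $d\geq6$ and $c\geq4$, so $n\geq4$. We prove by induction on $n$ that $R$ is not Cohen--Macaulay. For $k=3,4,5,6$ and $n>k$, Proposition \ref{prop:nonvanish} covers the respective ranges
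\begin{equation}\label{eq:ranges}
6\leq d\leq n+2,\qquad 10\leq d\leq n+5,\qquad 15\leq d\leq 2n+4,\qquad 21\leq d\leq 2n+8 .
\end{equation}
If $n=4$, then $d=6$ lies in the first range.

Let $n\geq5$. Among the pairs with $6\leq d\leq n+5$, the first two ranges miss only those with $n+3\leq d\leq9$. These are $(5,8)$, $(5,9)$ and $(6,9)$, which we have excluded.

If $d\geq n+6$, then the pair $(n-1,d-n)$ has dimension at least $6$ and codimension $c\geq4$. We conclude by induction and Proposition \ref{prop:induct}, unless $(n-1,d-n)$ is one of the four exceptional pairs. In that event $(n,d)$ is $(6,14)$, $(6,15)$, $(7,16)$ or $(7,21)$. The first is excluded, the next two lie in the third range of (\ref{eq:ranges}), and the last lies in the fourth. This completes the proof of Theorem \ref{thm:main}. \qed

\medskip

Combining the theorem with Proposition \ref{prop:induct} gives a statement about the projective variety.

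\begin{corollary}\label{cor:local}
Let $d\geq n+6$ and $c\geq4$, and assume that $(n,d)$ is none of $(6,14)$, $(6,15)$, $(7,16)$, $(7,21)$. Then the non-Cohen--Macaulay locus of $L^{-1}$ contains the Veronese variety of rank one matrices.
\end{corollary}

\section{Normality and defining equations}\label{sec:normal}

\begin{prop}
The variety $L^{-1}$ is projectively normal in the cases (\ref{eq:list}). It is not projectively normal if
\begin{enumerate}
\item $d=N_k$ for some $3\leq k<n$, or
\item $d\geq8$ and $n$ is sufficiently large with respect to $d$.
\end{enumerate}
\end{prop}

\begin{proof}
Rational singularities are normal, which gives the first assertion. In case (1) we have $\Delta^0\neq0$ by Proposition \ref{prop:nonvanish}.

For (2), let $b$ be minimal with $d\leq N_{b+1}$. Then $d-1>2b$: this is clear for $b=3$, and for $b\geq4$ we have $d-1\geq N_b>2b$. By Lemma \ref{lem:filt} we have $I_{n-b}\cdot\det^{b-1}\subset J^b$, and $I_{n-b}$ has no zeros on $\PP(L)$. Hence the degree $b$ part of the normalization of $R$ contains $\det^{b-1}\cdot\oS_{n-b}$, whose dimension grows like $n^{d-1}$. On the other hand, $\dim R_b\leq N^b=O(n^{2b})$.
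\end{proof}

\begin{prop}
The ideal $P_L$ contains no nonzero form of degree $b$ with $\binom{b+2}{2}\leq d$. In the cases (\ref{eq:list}), it is generated in degrees at most $d$.
\end{prop}

\begin{proof}
The $N$ distinct entries of the adjugate of the generic symmetric matrix are algebraically independent. By (\ref{eq:R}), the degree $b$ part of $P_L$ is therefore isomorphic to the kernel of $(J^b)_{b(n-1)}\to\oS$. This kernel is $\Tor_1^S(S/J^b,\oS)_{b(n-1)}$. If $N_{b+1}\leq d$, it vanishes by Corollary \ref{cor:pd}, (\ref{eq:underived}) and (\ref{eq:depth}).

In the cases (\ref{eq:list}), $R$ has rational singularities, so it is Cohen--Macaulay with negative $a$-invariant. Its regularity is then at most $d-1$, which gives the second assertion.
\end{proof}

\end{document}
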